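\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Obstacle problem with an oblique derivative condition]
{Free boundary regularity up to the fixed boundary for the obstacle problem with an oblique derivative condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R35, 35J25, 35B65}
\keywords{Obstacle problem, oblique derivative condition, contact points, singular set}

\begin{abstract}
We extend Caffarelli's regularity theory for the obstacle problem up to a fixed boundary carrying an oblique derivative condition. The dimension is arbitrary, and the operator is in non-divergence form with H\"older coefficients. Near a regular contact point, the free boundary is a $C^{1,\gamma}$ hypersurface tangent to the oblique field. The exponent is restricted by $1+\gamma<\pi/\theta$, where $\theta$ is the contact angle, and the threshold $\pi/\theta$ is sharp. At singular points, blow-ups are unique and vary continuously, and the singular set lies locally in $C^1$ manifolds up to the fixed boundary.
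\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the obstacle problem
\begin{equation}\label{eq1.1}
a_{ij}D_{ij}u+b_iD_iu+cu=f\chi_{\{u>0\}},\quad u\ge 0\quad\text{in }\Omega\subset\bR^d,
\end{equation}
under the oblique derivative condition
\begin{equation}\label{eq1.2}
\ell\cdot Du+\ell_0u=0\quad\text{on }\partial\Omega,
\end{equation}
where $f>0$ and the vector field $\ell$ is transversal to $\partial\Omega$. We describe the free boundary
$$
\Gamma=\{x\in\overline\Omega:u(x)=0\}\cap\overline{\{u>0\}}
$$
near the points where it meets $\partial\Omega$.

The interior theory is due to Caffarelli \cite{Caf77,Caf98}. A free boundary point is either regular, and then $\Gamma$ is a smooth hypersurface nearby, or singular, and then $u$ has a second order Taylor expansion there. The singular points lie locally in $C^1$ manifolds. Later work on the singular set has mostly used monotonicity formulas; see \cite{Wei99,Mon03,FGS15,CSV18,FS19}. Savin and Yu \cite{SY23} treated convex fully nonlinear operators without such formulas.

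Much is also known near a fixed boundary with the Dirichlet condition. For zero data, Uraltseva \cite{Ura96} and Shahgholian and Uraltseva \cite{SU03} showed that the free boundary touches the fixed one tangentially and is $C^1$. Indrei \cite{Ind19} extended this to fully nonlinear equations, and Andersson \cite{And07} studied nonzero data. For oblique conditions, the results we know of concern the solution only. Lieberman \cite{Lie01} proved the continuity of its gradient, and Byun, Han, and Oh \cite{BHO22} obtained $W^2_p$ estimates. When $\ell$ is the conormal and the data are smooth, an even reflection in suitable coordinates reduces the study of $\Gamma$ to the interior case. For any other $\ell$ the reflected coefficients are discontinuous. Moreover, the problem is then not variational, and the proofs of the usual monotonicity formulas produce boundary terms without a sign. To our knowledge, the classification of blow-ups, their uniqueness, and the regularity of $\Gamma$ at contact points have all been open in this case, even for the Laplacian in a half plane.

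We settle these three questions in every dimension. The alternative between regular and singular points persists up to $\partial\Omega$. At regular contact points, $\Gamma$ is tangent to $\ell$, and its smoothness is limited by the contact angle even when all the data are analytic. The singular set has the same structure as in the interior. See Theorems \ref{thm reg}, \ref{thm ex}, and \ref{thm sing}.

For the proofs, we change variables so that \eqref{eq1.2} becomes $D_1u=0$ on $\{x_1=0\}$. We first show that global solutions are convex, by combining Caffarelli's interior argument with Hopf's lemma. Near regular points we linearize about a half-space solution, as is done in the interior in \cite{SY23}, and arrive at a mixed problem in a wedge. There we use a technique from Dong, Kim, and Zhang \cite{DKZ16}: the normal derivative is estimated as a solution of a Dirichlet problem, and the tangential derivatives are then recovered from an equation in $d-1$ variables.

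The main difficulty is the uniqueness of blow-ups at singular points. As in \cite{ASW10,ALS13}, we follow the quadratic part of $u$ from one scale to the next. Its Hessian $A$ changes by the integral of an explicit kernel $K$ over the set $\{u=0\}$. If $A$ moved by a definite amount, then, using the measure $\chi_{\{u=0\}}|x|^{-d}\,dx$ as a clock, we would obtain in the limit a Lipschitz path of nonnegative matrices. The velocity of this path is an average of $K$ over the null space of $A$. We prove a positivity property of $K$ which, together with a Kato type inequality for $D_1u$, excludes such a path. This property plays a role similar to that of the completely-$\mathcal S$ condition for the Skorokhod problem \cite{BEK91}.

The results apply to the optimal stopping of obliquely reflected diffusions (see \cite{WYL26} for a recent problem of this kind). If the payoff is smooth and satisfies \eqref{eq1.2}, then $u$ is the difference between the value function and the payoff, and $\Gamma$ is the stopping boundary.

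Section \ref{sec2} contains the statements and the reduction to a half space. Constant coefficients are treated in Section \ref{sec3}, which ends with the proof of Theorem \ref{thm ex}. Theorems \ref{thm reg} and \ref{thm sing} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries and main results}\label{sec2}

Let $d\ge2$. Repeated indices are summed. We write $x=(x_1,x')$, denote the standard basis by $e_1,\dots,e_d$, and set
$$
H=\{x_1\ge0\},\quad \Pi=\{x_1=0\},\quad H^h=\{x_1\ge -h\},\quad B_r^h=B_r\cap H^h,\quad B_r^+=B^0_r .
$$
Here $h\in[0,\infty]$, $H^\infty=\bR^d$, and $B_r=B_r(0)$ is the Euclidean ball. For a symmetric matrix $A$, let $p_A(x)=\frac12Ax\cdot x$, and let $\tr_VA$ be the trace of the restriction of the form $Ax\cdot x$ to a subspace $V$. H\"older seminorms are denoted by $[\,\cdot\,]_\alpha$. We put
$$
u_{y,r}(x)=r^{-2}u(y+rx),\qquad u_r=u_{0,r}.
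$$
A \emph{blow-up} of $u$ at $y$ is a locally uniform limit of $u_{y,r_k}$ with $r_k\to0$. When $y\in\partial\Omega$, it is defined in the tangent half space.

\begin{assumption}\label{assump}
For some $\alpha\in(0,1)$, $\Omega$ is a $C^{2,\alpha}$ domain with inner unit normal $\nu$, the functions $a_{ij},b_i,c,f$ belong to $C^\alpha(\overline\Omega)$, and $\ell,\ell_0\in C^{1,\alpha}(\partial\Omega)$. The matrix $a=(a_{ij})$ is symmetric and positive definite, $f>0$ in $\overline\Omega$, and $\ell\cdot\nu>0$. The function $u$ belongs to $W^2_{p,\mathrm{loc}}(\overline\Omega)$ for all $p<\infty$ and satisfies \eqref{eq1.1}--\eqref{eq1.2}.
\end{assumption}

All our statements are local, so this assumption is only needed near the points considered. Note that $Du=0$ on $\{u=0\}$. On $\partial\Omega$ this follows from \eqref{eq1.2}, since the tangential derivatives vanish at a minimum.

We call $y\in\Gamma$ \emph{regular} if some blow-up at $y$ equals $\frac12(n\cdot x)_+^2$, where
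\begin{equation}\label{eq2.1}
a(y)n\cdot n=f(y),\qquad\text{and}\quad n\cdot\ell(y)=0\quad\text{if }y\in\partial\Omega .
\end{equation}
All other points of $\Gamma$ are called \emph{singular}, and they form the set $\Sigma$. At a regular point $y\in\partial\Omega$, the \emph{contact angle} $\theta\in(0,\pi)$ is defined by
\begin{equation}\label{eq2.2}
\cos\theta=-\frac{a\nu\cdot n}{(a\nu\cdot\nu)^{1/2}(an\cdot n)^{1/2}},\qquad a=a(y),\quad\nu=\nu(y).
\end{equation}
This is the opening of the wedge $\{\nu\cdot x>0,\ n\cdot x>0\}$ in coordinates in which $a(y)$ is the identity.

Our first result describes the regular contact points.

\begin{theorem}\label{thm reg}
Let Assumption \ref{assump} hold, and let $y_0\in\Gamma\cap\partial\Omega$ be a regular point with contact angle $\theta$. Let $0<\gamma\le\alpha$ and $1+\gamma<\pi/\theta$. Then the following hold in a neighborhood of $y_0$.

(i) Every $y\in\Gamma$ is regular. There is a vector $n_y$ satisfying \eqref{eq2.1} such that
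\begin{equation}\label{eq2.3}
\big|u(x)-\tfrac12(n_y\cdot(x-y))_+^2\big|\le C|x-y|^{2+\gamma},
\end{equation}
where $C$ is independent of $x$ and $y$.

(ii) There is $F\in C^{1,\gamma}$ such that $\{u>0\}=\{F>0\}\cap\overline\Omega$ and $DF(y)=n_y$ on $\Gamma$. Thus $\Gamma$ is a $C^{1,\gamma}$ hypersurface up to $\partial\Omega$, it is transversal to $\partial\Omega$, and it is tangent to $\ell$ along $\Gamma\cap\partial\Omega$. Moreover, $u$ is $C^{2,\gamma}$ in the closure of $\{u>0\}$.

(iii) If $\partial\Omega$ and all the data are $C^\infty$, then $\Gamma\cap\partial\Omega$ is a $C^\infty$ manifold of dimension $d-2$.
\end{theorem}

The number $\pi/\theta$ cannot be increased.

\begin{theorem}\label{thm ex}
For every $\theta\in(0,\pi)$ there are a half plane $\Omega$, a constant oblique vector $\ell$, and a nonnegative $C^{1,1}$ solution of $\Delta u=\chi_{\{u>0\}}$ near $0\in\partial\Omega$, with $\ell\cdot Du=0$ on $\partial\Omega$, such that $0$ is a regular point with contact angle $\theta$ and, in suitable linear coordinates $(s,t)$,
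$$
\Omega=\{s>0\},\qquad \Gamma=\{t=s^{\pi/\theta},\ s\ge0\}\quad\text{near }0 .
$$
\end{theorem}

Adding dummy variables gives such examples in every dimension. The last result concerns the singular set.

\begin{theorem}\label{thm sing}
Under Assumption \ref{assump}, the set $\Sigma$ is closed in $\overline\Omega$ and the following hold.

(i) There is a continuous map $A$ from $\Sigma$ to the nonnegative symmetric matrices such that $a_{ij}(y)A_{ij}(y)=f(y)$ and
\begin{equation}\label{eq2.4}
u(x)=p_{A(y)}(x-y)+o(|x-y|^2)\quad\text{as }x\to y,
\end{equation}
uniformly for $y$ in compact subsets of $\Sigma$. If $y\in\partial\Omega$, then $A(y)\ell(y)$ is a multiple of $\nu(y)$. In particular, $\ker A(y)$ either contains $\ell(y)$ or is tangent to $\partial\Omega$.

(ii) Near each $y\in\Sigma$, the set $\Sigma$ is contained in a $C^1$ manifold whose tangent space at $y$ is $\ker A(y)$.

(iii) For each $y\in\Sigma$, the function $\chi_{\{u=0\}}|x-y|^{-d}$ is integrable near $y$.
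\end{theorem}

\begin{remark}
We do not treat the endpoint $1+\gamma=\pi/\theta$, or regularity of $\Gamma$ beyond $C^{1,\gamma}$ when $\theta\le\pi/2$. Our proof of \eqref{eq2.4} is by compactness and gives no rate.
\end{remark}

We now simplify the problem near a point of $\Gamma\cap\partial\Omega$. After flattening the boundary, we may assume that $\overline\Omega=H$. For $\phi\in C^{1,\alpha}(\bR^{d-1})$ and a mollifier $\varrho$, let
$$
E\phi(x)=x_1\int\phi(x'-x_1z)\varrho(z)\,dz .
$$
Then $E\phi\in C^{2,\alpha}$, and $E\phi=0$, $D_1E\phi=\phi$ on $\Pi$. Hence $\Psi(x)=(0,x')+E\ell(x)$ is a local $C^{2,\alpha}$ diffeomorphism of $H$. The function $e^{E\ell_0}\,u\circ\Psi$, which we again call $u$, solves an equation of the form \eqref{eq1.1}, and $D_1u=0$ on $\Pi$. Since $Du=0$ on $\{u=0\}$, we have
$$
a_{ij}D_{ij}u=(f-b_iD_iu-cu)\chi_{\{u>0\}} .
$$
The factor on the right is $C^\alpha$ and positive near $\Gamma$, and we divide by it. Near interior points only this last step is needed.

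The contact angle and the conclusions of the theorems are invariant under these operations. From now on, a \emph{solution in $B_R^h$} is therefore a function satisfying
\begin{equation}\label{eq2.5}
a_{ij}D_{ij}u=\chi_{\{u>0\}},\quad u\ge0\quad\text{in }B_R^h,\qquad D_1u=0\quad\text{on }\{x_1=-h\},
\end{equation}
where $a\in C^\alpha$ and $\delta I\le a\le\delta^{-1}I$. The letters $b$ and $c$ are free for other uses.

The even extension of $u$ across $\{x_1=-h\}$ is a $W^2_p$ solution of the same equation in $B_R$, with measurable coefficients and the same $\delta$. So Aleksandrov's maximum principle and the Krylov--Safonov Harnack inequality \cite[Chapter 9]{GT} apply to it. We also use Hopf's lemma and the local Schauder theory for the Dirichlet and oblique derivative problems \cite{GT,Lie13}.

\begin{lemma}\label{lem basic}
Let $u$ be a solution in $B_1^h$.

(i) If $u(0)=0$ and $[a]_\alpha\le1$, then $|D^2u|\le C(d,\delta,\alpha)$ a.e.\ in $B^h_{1/8}$.

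(ii) If $0\in\overline{\{u>0\}}$, then $\sup_{B_r^h}u\ge c(d,\delta)r^2$ for $r\le1$, where $c>0$.
\end{lemma}

\begin{proof}
(i) Let $x\in B_{1/8}^h$ with $u(x)>0$, and let $\rho$ be the distance from $x$ to $\{u=0\}$. By the Harnack inequality, $u\le C\rho^2$ in $B_\rho(x)\cap H^h$. Since $a_{ij}D_{ij}u=1$ in this set, the Schauder estimate gives $|D^2u(x)|\le C$. On $\{u=0\}$ we have $D^2u=0$ a.e.

(ii) Extend $u$ evenly and take $y$ with $u(y)>0$. For small $c$, the function $u-c|x-y|^2$ is a subsolution in $\{u>0\}\cap B_s(y)$. It is positive at $y$, hence at some point of $\partial B_s(y)$. Now let $y\to0$ and $s\uparrow r$.
\end{proof}

A \emph{global solution} is a solution $U$ in some $H^h$, with constant coefficients, such that $D^2U$ is bounded and $\{U=0\}\ne\emptyset$. Let $u$ be a solution in $B_1^+$, and let $\Gamma\ni y_k\to y_0\in B_1^+$ and $r_k\to0$. By Lemma \ref{lem basic}, along a subsequence $(y_k)_1/r_k\to h$, and $u_{y_k,r_k}$ converges to a global solution in $H^h$ with coefficients $a(y_0)$, for which $0$ is a free boundary point. Here and below, convergence of solutions means convergence of their even extensions in $C^1_{\mathrm{loc}}$.

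The only result that we take from the interior theory is the following; see \cite{Caf98,PSU12}. By a linear change of variables, it applies to all constant coefficients.

\begin{theorem}\label{thm caf}
Let $m\ge1$, and let $w\ge0$ satisfy $\Delta w=\chi_{\{w>0\}}$ near $0\in\bR^m$, with $0\in\partial\{w>0\}$. Then every blow-up of $w$ at $0$ is either $\frac12(n\cdot x)_+^2$ with $|n|=1$, or $p_A$ with $A\ge0$ and $\tr A=1$.
\end{theorem}

\section{Equations with constant coefficients}\label{sec3}

In this section $a$ is constant and $L=a_{ij}D_{ij}$. We begin with global solutions.

\begin{proposition}\label{prop convex}
Every global solution is convex.
\end{proposition}

\begin{proof}
Suppose that $-m:=\inf_{\{U>0\}}D_{\xi\xi}U<0$ for a global solution $U$ and a unit vector $\xi$. Take a minimizing sequence $x_k$, and let $\rho_k$ be the distance from $x_k$ to $\{U=0\}$. A subsequence of $U_{x_k,\rho_k}$ converges to a global solution $W$ in some $H^h$. We have $LW=1$ in $B_1^h$ and $D_{\xi\xi}W\ge-m$ a.e. By the Schauder estimate, $D_{\xi\xi}W(0)=-m$. Replacing $\xi$ by $-\xi$, we may assume $\xi_1\ge0$. Then $\omega(t)=W(t\xi)$ is a nonnegative $C^1$ function on $[0,\infty)$. Also $\omega(0)>0$, since otherwise $\omega(0)=\omega'(0)=0>\omega''(0)$.

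It suffices to show that $D_{\xi\xi}W=-m$ near $0$. Indeed, by the strong maximum principle this then holds in the component of $\{W>0\}$ containing $0$. So $\omega''=-m$ up to the first zero of $\omega$, where $\omega'<0$. This contradicts $\omega\ge0$.

If $h>0$, the strong maximum principle gives what we need. For $h=0$ we consider three cases.

\emph{Case 1: $\xi_1=0$.} The function $D_{\xi\xi}W$ is $L$-harmonic in $B_1^+$, has a minimum at $0$, and satisfies $D_1D_{\xi\xi}W(0)=0$. By Hopf's lemma it is constant.

\emph{Case 2: $\xi=e_1$.} The function $D_1W+mx_1$ is $L$-harmonic in $B_1^+$ and vanishes on $\Pi$. It is nonnegative because $D_{11}W\ge-m$, and its derivative in $x_1$ vanishes at $0$. By Hopf's lemma it is zero.

\emph{Case 3: general $\xi=\xi_1e_1+\xi'$, $\xi'\in\Pi$.} The first two cases show that $D_{11}$ and $D_{\xi'\xi'}$ of every global solution are nonnegative. Since $D_1D_{\xi'}W(0)=0$, we get $D_{\xi\xi}W(0)\ge0$. So $h=0$ cannot occur.
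\end{proof}

\begin{corollary}\label{cor alt}
Let $U$ be a global solution in $H^h$ for which $0$ is a free boundary point. Then either $U=p_A$ with $A\ge0$ and $a_{ij}A_{ij}=1$, or some blow-up of $U$ at $0$ equals $\frac12(n\cdot x)_+^2$, where $an\cdot n=1$, and $n_1=0$ if $h=0$.
\end{corollary}

\begin{proof}
If $\{U=0\}$ has measure zero, then $LU=1$ in $H^h$. The Schauder estimate in large balls shows that $D^2U$ is constant, and the first alternative holds.

Otherwise the convex set $\{U=0\}$ has interior points. Then any blow-up $W$ of $U$ at $0$ vanishes on an open cone $\mathcal C$ with vertex $0$. If $h>0$, we conclude by Theorem \ref{thm caf}.

Let $h=0$ and $v=D_1W$. By convexity, $v\ge0$. Since $Lv=0$ in $\{v>0\}$, the function $v$ is $L$-subharmonic. Let $m=\sup v/x_1<\infty$. Fix a closed ball $B\subset\mathcal C\cap(B_3\setminus B_2)$. Let $\psi$ be $L$-harmonic in $B_4^+\setminus B$, equal to $x_1$ on $\partial B$, and zero on $\partial B_4^+$. By Hopf's lemma, $\psi\ge cx_1$ in $B_1^+$ with $c>0$. The function $mx_1-v$ is a nonnegative supersolution, equal to $mx_1$ on $\mathcal C$. Hence
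$$
mx_1-v\ge mR\,\psi(x/R)\ge cmx_1\quad\text{in }B_R^+
$$
for every $R>0$. This forces $m=0$. So $W$ is a solution of the obstacle problem in the variables $x'$, and it vanishes on an open cone. By Theorem \ref{thm caf}, its blow-ups have the required form. They are also blow-ups of $U$.
\end{proof}

Next we study the linearized problem in $Q=\{x_1>0,\ x_d>0\}$, with the boundary conditions
\begin{equation}\label{eq3.1}
D_1w=0\quad\text{on }\{x_1=0\},\qquad w=0\quad\text{on }\{x_d=0\}.
\end{equation}
Let $\theta$ be given by \eqref{eq2.2} with $\nu=e_1$ and $n=e_d$. We call $\{x_1=x_d=0\}$ the edge.

\begin{lemma}\label{lem wedge}
Let $0<\beta<1$ and $1+\beta<\pi/\theta$. Suppose that $w\in C^2(B_1^+\cap\{x_d>0\})$ satisfies $Lw=0$, $D_1w=0$ on $\Pi$, and $|w|\le x_d$. Then there is an affine function $l$ such that
$$
|w-x_dl(x)|\le C|x|^{2+\beta},\qquad D_1l=0,\qquad ae_d\cdot Dl=0,\qquad |l(0)|+|Dl|\le C,
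$$
where $C=C(d,a,\beta)$.
\end{lemma}

\begin{proof}
The Schauder estimate in $B_{x_d/2}(x)\cap H$ gives $|Dw|\le C$ in $Q\cap B_{1/2}$. Thus $v=D_1w$ is bounded and $L$-harmonic there. It is smooth up to the two open faces of $Q$ and vanishes on both.

Take linear coordinates in which $L=\Delta$, and cylindrical coordinates $(\rho,\varphi,z)$, $z\in\bR^{d-2}$, in which $Q=\{|\varphi|<\theta/2\}$. Since $(1+\beta)\theta<\pi$, for large $N$ the harmonic function
$$
N\rho^{1+\beta}\cos((1+\beta)\varphi)+|z-z_0|^2-\tfrac{d-2}{2}\rho^2
$$
is at least $\rho^2+|z-z_0|^2$ in $Q\cap B_1$. For $z_0$ near $0$, a fixed multiple of it dominates $|v|$ on the boundary of $Q\cap B_{1/2}$, away from the edge. The edge can be ignored in the maximum principle, as one sees by adding a small multiple of $\log(1/\rho)$. Taking $z_0=z$, we get $|v|\le C\rho^{1+\beta}$ near the origin. Scaled estimates for the Dirichlet problem now give
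$$
|Dv|\le C\rho^\beta,\qquad |D^2v|\le C\rho^{\beta-1}.
$$
Consequently, $D_1v(0,\cdot)$ is bounded in $C^\beta$ near $0$ and vanishes at $0$.

The function $W(x')=w(0,x')$ vanishes for $x_d=0$, and for $x_d>0$ it satisfies
$$
\sum_{i,j\ge2}a_{ij}D_{ij}W=-a_{11}D_1v(0,x').
$$
By the Schauder estimate in $d-1$ variables, $W$ is bounded in $C^{2,\beta}$ near $0$. Its second order Taylor polynomial at $0$ has the form $x_dl(x')$, and the equation at $0$ reads $ae_d\cdot Dl=0$. Finally, $|w(x)-W(x')|\le C|x|^{2+\beta}$ by the bound for $v$.
\end{proof}

The following consequence is needed only for Theorem \ref{thm reg} (iii). We use a scaling argument as in \cite{Sim97}.

\begin{corollary}\label{cor schauder}
Let $0<\gamma<1$ and $1+\gamma<\pi/\theta$. If $w\in C^{2,\gamma}(\overline Q)$ has compact support and satisfies \eqref{eq3.1}, then $[D^2w]_\gamma\le C(d,a,\gamma)[Lw]_\gamma$.
\end{corollary}

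\begin{proof}
For $z$ on the edge, let $T_z$ be the second order Taylor polynomial of $w$ at $z$. It satisfies \eqref{eq3.1}. Put
$$
M=\sup_{z,x}|w(x)-T_z(x)|\,|x-z|^{-2-\gamma}.
$$
Comparing two such polynomials gives $|D^2w(z)-D^2w(\tilde z)|\le CM|z-\tilde z|^\gamma$ on the edge. If $z$ is the point of the edge closest to $x$ and $\rho=|x-z|$, then $B_{\rho/2}(x)$ meets at most one face. The Schauder estimate for $w-T_z$ gives
$$
\rho^{-\gamma}|D^2w(x)-D^2w(z)|+[D^2w]_{\gamma;Q\cap B_{\rho/4}(x)}\le C(M+[Lw]_\gamma).
$$
Hence $[D^2w]_\gamma\le C(M+[Lw]_\gamma)$, and it remains to show that $M\le C[Lw]_\gamma$.

If this fails, there are $w_k$ with $M=1$ and $[Lw_k]_\gamma\to0$. After translating, scaling, and subtracting $T_0$, we may assume that $T_0=0$ and that $|w_k|\ge1/2$ somewhere on $\partial B_1$. A subsequence converges in $C^2_{\mathrm{loc}}(\overline Q)$ to a nonzero $w$ satisfying $Lw=0$, \eqref{eq3.1}, and $|w|\le Cx_d|x|^{1+\gamma}$. Apply Lemma \ref{lem wedge} with some $\beta>\gamma$ to $R^{-2-\gamma}w(Rx)$. Necessarily $l=0$, so $|w|\le CR^{\gamma-\beta}|x|^{2+\beta}$ in $Q\cap B_R$. Letting $R\to\infty$ gives $w=0$, a contradiction.
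\end{proof}

We now introduce the kernels used at singular points. Let $G_m$ be the fundamental solution of $-\Delta$ in $\bR^m$. For $x\ne0$, the matrix $D^2G_m(x)$ is a positive multiple of $m\,x\otimes x-|x|^2I$. Therefore
\begin{equation}\label{eq3.2}
\tr_VD^2G_m(x)>0\quad\text{if $V$ is a proper subspace of $\bR^m$ and }x\in V\setminus\{0\}.
\end{equation}

We need a substitute for \eqref{eq3.2} in $H$. Separate linear changes of $x_1$ and $x'$ preserve the boundary condition and bring $L$ to the form
\begin{equation}\label{eq3.3}
L_b=\Delta+2b_jD_{1j},\qquad b\in\Pi,\quad |b|<1 .
\end{equation}
Let $\sigma=(1-|b|^2)^{1/2}$ and $\ell^*=e_1+2b$. Green's formula, with one more integration by parts along $\Pi$, reads
\begin{equation}\label{eq3.4}
\int_H(\psi L_b\phi-\phi L_b\psi)\,dx=\int_\Pi(\phi\,\ell^*\cdot D\psi-\psi D_1\phi)\,dx' .
\end{equation}
The Poisson kernel of $L_b$ is
$$
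P(x)=c_b\,x_1q(x)^{-d/2},\qquad q(x)=a^{-1}x\cdot x=|x'|^2+\sigma^{-2}(x_1-b\cdot x)^2,
$$
where $c_b>0$ is chosen so that $\int P(x_1,x')\,dx'=1$. Define a symmetric form $K(x)$ on $\Pi$ by
$$
K_{ij}(x)=\int_0^\infty D_{ij}P(x+s\ell^*)\,ds,\qquad i,j\ge2 .
$$
This kernel is smooth in $H\setminus\{0\}$, homogeneous of degree $-d$, and continuous in $b$. It satisfies $L_bK_{ij}=0$ and $\ell^*\cdot DK_{ij}=-D_{ij}P$.

\begin{lemma}\label{lem kernel}
(i) Let $\phi\in C^{1,1}(H)$ have bounded first and second derivatives, with $D_1\phi=0$ on $\Pi$. Suppose that $L_b\phi=0$ near $0$ and that $|x|^{-d}L_b\phi$ is integrable. Then
$$
\int_HK_{ij}L_b\phi\,dx=-D_{ij}\phi(0),\qquad i,j\ge2 .
$$

(ii) If $V$ is a subspace of $\Pi$, then $\tr_VK>0$ on $V\setminus\{0\}$.

(iii) Let $V'$ be a proper subspace of $\Pi$. There is $\Phi\in C^\infty(H\setminus\{0\})$, homogeneous of degree $1-d$ and vanishing on $\Pi\setminus\{0\}$, such that
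$$
\tr_{V'}K+D_1\Phi>0\quad\text{on }\big((\bR e_1\oplus V')\cap H\big)\setminus\{0\}.
$$
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq3.4} with $\psi=K_{ij}(\cdot+t\ell^*)$, $t>0$. The terms at infinity vanish, because $\phi$ grows at most linearly. Integrating by parts twice along $\Pi$, we obtain
$$
\int_HK_{ij}(x+t\ell^*)L_b\phi\,dx=-\int_\Pi P(x+t\ell^*)D_{ij}\phi\,dx' .
$$
Let $t\to0$. On the left we use $|K(x+t\ell^*)|\le C|x|^{-d}$. On the right, $P(\cdot+t\ell^*)$ is an approximate identity, and $\phi$ is smooth near $0$.

(ii) For $x\in\Pi$, expanding the squares gives $q(x+s\ell^*)=|x|^2+\sigma^{-2}(s+b\cdot x)^2$. Hence
$$
P(x+s\ell^*)=c_b\,Y\Big(x,\frac{s+b\cdot x}{\sigma}\Big),\qquad Y(x,t)=\frac{\sigma t-b\cdot x}{(|x|^2+t^2)^{d/2}} .
$$
Put $t_0=b\cdot x/\sigma$ and $R^2=|x|^2+t_0^2$. For $\xi\in\Pi$ we have $D_tY=\sigma R^{-d}$ and $D_\xi Y=-(b\cdot\xi)R^{-d}$ at $(x,t_0)$. It follows that
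\begin{align*}
\frac{K(x)\xi\cdot\xi}{c_b\sigma}
&=\int_{t_0}^\infty\Big(D_\xi+\frac{b\cdot\xi}{\sigma}D_t\Big)^2Y\,dt\\
&=\int_{t_0}^\infty D_{\xi\xi}Y\,dt+\frac{(b\cdot\xi)^2}{\sigma}R^{-d}\ge\int_{t_0}^\infty D_{\xi\xi}Y\,dt .
\end{align*}
Let $m=\dim V\le d-1$. On $V\times\bR$, the function $Y$ is a linear function times a power of the distance to the origin. So for $x\in V\setminus\{0\}$ and $t\ge t_0$,
$$
(\Delta_V+D_{tt})Y=d(d-m-1)\frac{Y}{|x|^2+t^2}\ge0 .
$$
Summing over an orthonormal basis of $V$, we conclude that
$$
\frac{\tr_VK(x)}{c_b\sigma}\ge-\int_{t_0}^\infty D_{tt}Y\,dt=\sigma R^{-d}>0 .
$$

(iii) Let $\psi\in C_0^\infty(\bR^{d-1}\setminus\{0\})$. We apply (i) to $\phi(x)=(G_{d-1}*\psi)(x')$, for which $L_b\phi=-\psi(x')$. Since $\psi$ is arbitrary, we find
$$
\int_0^\infty K(x_1,x')\,dx_1=D^2G_{d-1}(x'),\qquad x'\ne0 .
$$
Put $Z=\tr_{V'}K-\ep|x|^{-d}$ and $J(x')=\int_0^\infty Z(x_1,x')\,dx_1$. By \eqref{eq3.2}, we can fix $\ep>0$ so that $J>0$ on $V'\setminus\{0\}$. Let $\eta$ be smooth and nonincreasing on $[0,\infty)$, with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$. Set
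$$
\Phi(x)=\int_{x_1}^\infty Z(s,x')\,ds-J(x')\,\eta(x_1/|x'|),
$$
where the last term is zero for $|x'|\le x_1$. This function is smooth, has the right homogeneity, and vanishes on $\Pi\setminus\{0\}$. For $(0,x')\in V'$,
$$
\tr_{V'}K+D_1\Phi=\ep|x|^{-d}-|x'|^{-1}J(x')\,\eta'(x_1/|x'|)\ge\ep|x|^{-d}. \qedhere
$$
\end{proof}

We finish the section with the example.

\begin{proof}[Proof of Theorem \ref{thm ex}]
Write $z=x_1+ix_2=s+te^{i\theta}$ with real $s,t$. Let $\Omega=\{s>0\}$, $\ell=e_1$, and $\kappa=\pi/\theta>1$. On the sector $0\le\arg\zeta\le\theta$, consider
$$
\varphi(\zeta)=\zeta+e^{i\theta}\zeta^\kappa .
$$
This map is $C^1$, and $\varphi'(0)=1$. It sends the positive real axis to the curve $t=s^\kappa$, and $\varphi(re^{i\theta})=(r-r^\kappa)e^{i\theta}$. So, near $0$, it is a diffeomorphism of the sector onto $\mathcal D=\{s\ge0,\ t\ge s^\kappa\}$, conformal in the interior. Put $\mathcal G=(\varphi^{-1})^\kappa$ and
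$$
u(z)=\tfrac12x_2^2-\sin\theta\;\mathrm{Im}\int_0^z\mathcal G\quad\text{in }\mathcal D,\qquad u=0\quad\text{in }\overline\Omega\setminus\mathcal D .
$$
In $\mathcal D$ we have
$$
\Delta u=1,\qquad D_1u=-\sin\theta\;\mathrm{Im}\,\mathcal G,\qquad D_2u=x_2-\sin\theta\;\mathrm{Re}\,\mathcal G .
$$
The function $\mathcal G$ is real on both parts of $\partial\mathcal D$, so $D_1u=0$ there. On the curve, $\mathcal G=s^\kappa$ and $x_2=s^\kappa\sin\theta$. Hence $Du=0$, and then $u=0$, on the curve.

Since $\mathcal G'(z)\to0$ as $z\to0$, we have $D^2u\to e_2\otimes e_2$ within $\mathcal D$. Thus $u\in C^{1,1}$ near $0$, and its second derivative in $t$ is positive in $\mathcal D$. It follows that $u>0$ for $t>s^\kappa$. The blow-up at $0$ is $\frac12(x_2)_+^2$, and the contact angle is $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm reg}}\label{sec4}

Fix a constant matrix $a^0$, a vector $n^0$ with $a^0n^0\cdot n^0=1$, and $\gamma\in(0,\alpha]$. Near the fixed boundary we will require
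\begin{equation}\label{eq4.1}
n^0_1=0\quad\text{and}\quad1+\gamma<\pi/\theta,
\end{equation}
where $\theta$ is given by \eqref{eq2.2} with $a^0,e_1,n^0$. The constants in the next two statements depend only on $d,\delta,\alpha,a^0,n^0,\gamma$. An affine function $\lambda$ is called \emph{normalized} if $a(0)D\lambda\cdot D\lambda=1$.

\begin{lemma}\label{lem improve}
There are $\tau,\ep_0\in(0,1/2)$ and $C_0$ with the following property. Let $u$ be a solution in $B_1^h$ with $0\in\Gamma$, let $\lambda$ be normalized, and let $0<\ep\le\ep_0$. Assume that
$$
|u-\tfrac12\lambda_+^2|\le\ep\ \text{ in }B_1^h,\qquad[a]_\alpha\le\ep_0\ep,\qquad|a(0)-a^0|+|D\lambda-n^0|\le\ep_0 .
$$
Assume also that either (a) $h\ge1$, or (b) $h\le\ep_0$, $D_1\lambda=0$, and \eqref{eq4.1} holds. Then $|\lambda(0)|\le C_0\sqrt\ep$, and there is a normalized $\tilde\lambda$ such that
$$
|\tilde\lambda-\lambda|\le C_0\ep\ \text{ in }B_1,\qquad|u-\tfrac12\tilde\lambda_+^2|\le\tau^{2+\gamma}\ep\ \text{ in }B_\tau^h .
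$$
In case (b), $D_1\tilde\lambda=0$.
\end{lemma}

\begin{proof}
Step 1: Let $w=(u-\frac12\lambda_+^2)/\ep$, extended evenly to $B_1$ in case (b). We claim that
\begin{equation}\label{eq4.2}
|w|\le C(\lambda+C\sqrt\ep)_+\quad\text{in }B_{3/4},\qquad C=C(d,\delta).
\end{equation}
By Lemma \ref{lem basic} (ii), $u=w=0$ in $B_{7/8}\cap\{\lambda\le-C\sqrt\ep\}$. Also $u>0$ in $\{\lambda>\sqrt{2\ep}\}$. As $0\in\Gamma$, this proves the bound for $\lambda(0)$.

On $\{w>0\}$ we have $u>0$, and hence $a_{ij}D_{ij}w\ge-C\ep_0$. On $\{w<0\}$ we have $\lambda>0$, and hence $a_{ij}D_{ij}w\le C\ep_0$. Let $\rho=1/32$, and let $B_\rho(z)$ be a ball in $\{\lambda\le-C\sqrt\ep\}$ which touches the boundary of this half space and satisfies $B_{2\rho}(z)\subset B_{7/8}$. For large $N$ and $C$, the maximum principle gives
$$
|w|\le C(\rho^{-N}-|x-z|^{-N})\quad\text{in }B_{2\rho}(z)\setminus B_\rho(z).
$$
Together with $|w|\le1$, this proves \eqref{eq4.2}.

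Step 2: Consider a sequence $u_k,a^k,\lambda_k,\ep_k,h_k$ satisfying the hypotheses with $1/k$ in place of $\ep_0$, all in the same case. It suffices to prove the conclusion along a subsequence, with $\tau$ and $C_0$ independent of the sequence.

We have $\lambda_k\to n^0\cdot x$. In $B_1^{h_k}\cap\{\lambda_k>\sqrt{2\ep_k}\}$,
$$
a^k_{ij}D_{ij}w_k=\ep_k^{-1}(a^k(0)-a^k)D\lambda_k\cdot D\lambda_k,
$$
and the right-hand side tends to zero in $C^\alpha$. In case (b), $D_1w_k=0$ on $\{x_1=-h_k\}$, and $h_k\to0$. By the Schauder estimate and \eqref{eq4.2}, a subsequence of $w_k$ converges uniformly in $B_{3/4}$ to a function $w$ with $|w|\le C(n^0\cdot x)_+$. In case (a), $a^0_{ij}D_{ij}w=0$ for $n^0\cdot x>0$. In case (b), the same holds in $H$, and $D_1w=0$ on $\Pi$ in the classical sense.

Fix $\beta\in(\gamma,1)$, with $1+\beta<\pi/\theta$ in case (b). There is an affine function $l$ with coefficients bounded by $C$ such that
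$$
|w-(n^0\cdot x)_+\,l|\le C|x|^{2+\beta},\qquad a^0n^0\cdot Dl=0 .
$$
In case (a), this is the Taylor expansion of a solution of the Dirichlet problem. In case (b), it holds in $H$, with $D_1l=0$, by Lemma \ref{lem wedge} after a rotation in $x'$ and a scaling. Choose $\tau$ so that $C\tau^{2+\beta}\le\frac12\tau^{2+\gamma}$.

Let $\tilde\lambda_k=s_k(\lambda_k+\ep_kl)$, where $s_k>0$ makes this function normalized. Since $a^k(0)D\lambda_k\cdot Dl\to0$, we have $s_k=1+o(\ep_k)$. Hence
$$
\frac{(\tilde\lambda_k)_+^2-(\lambda_k)_+^2}{2\ep_k}\to(n^0\cdot x)_+\,l
$$
uniformly in $B_1$. So $\tilde\lambda_k$ has the required properties for large $k$.
\end{proof}

\begin{proposition}\label{prop eps}
There is $\ep_*>0$ with the following property. Let $u$ be a solution in $B_1^h$ with $0\in\Gamma$, and suppose that $h\ge1$ or that \eqref{eq4.1} holds. If
$$
|u-\tfrac12(n^0\cdot x)_+^2|\le\ep_*\ \text{ in }B_1^h,\qquad|a(0)-a^0|+[a]_\alpha\le\ep_*,
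$$
then there is $n$ such that $a(0)n\cdot n=1$ and
$$
|u-\tfrac12(n\cdot x)_+^2|\le|x|^{2+\gamma}\quad\text{in }B_1^h .
$$
If $h=0$, then $n_1=0$.
\end{proposition}

\begin{proof}
We construct radii $r_j$, numbers $\eta_j$, and normalized functions $\lambda_j$ such that
$$
|u-\tfrac12(\lambda_j)_+^2|\le\eta_jr_j^2\quad\text{in }B^h_{r_j}.
$$
Let $r_0=1$, let $\lambda_0$ be the normalized positive multiple of $n^0\cdot x$, and let $\eta_0=C\ep_*/\ep_0$ with $C$ large.

If $h/r_j\notin(\ep_0,1)$, we apply Lemma \ref{lem improve} to $u_{r_j}$ and set $r_{j+1}=\tau r_j$, $\eta_{j+1}=\tau^\gamma\eta_j$. Otherwise we set $r_{j+1}=\ep_0r_j$, $\eta_{j+1}=\ep_0^{-2}\eta_j$, and $\lambda_{j+1}=\lambda_j$. The latter happens at most once, and all uses of case (b) precede those of case (a). Thus
$$
\eta_0r_j^\gamma\le\eta_j\le\ep_0^{-3}\eta_0r_j^\gamma,\qquad|\lambda_{j+1}-\lambda_j|\le C_0\eta_jr_j\quad\text{in }B_{r_j}.
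$$
Since $\gamma\le\alpha$, we have $[a]_\alpha r_j^\alpha\le\ep_0\eta_j$. Also $\eta_j+|D\lambda_j-n^0|\le C\ep_*$. So the hypotheses of the lemma hold at every step if $\ep_*$ is small.

The functions $\lambda_j$ converge to a normalized $\lambda$, and $|\lambda-\lambda_j|\le C\ep_*r_j^{1+\gamma}$ in $B_{r_j}$. By the first assertion of the lemma, $\lambda_j(0)\to0$. Hence $\lambda=n\cdot x$, and $|u-\frac12\lambda_+^2|\le C\ep_*|x|^{2+\gamma}$. If $h=0$, only case (b) occurs, so $n_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reg}]
We may assume that $u$ is a solution in $B_1^+$ and $y_0=0$. After a linear change of $x'$, one of the blow-ups at $0$ is $\frac12(x_d)_+^2$.

Step 1: We prove (i). For a suitable small $r$, the function $u_r$ satisfies the hypotheses of Proposition \ref{prop eps} with $a^0=a(0)$, $n^0=e_d$, and $\ep_*/2$ in place of $\ep_*$. Then $u_{y,r}$ satisfies them for all $y\in\Gamma$ close to $0$. This gives \eqref{eq2.3}. The same argument works at interior regular points, so the set of regular points is open in $\Gamma$.

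Step 2: We prove (ii). By \eqref{eq2.3} and the continuity of $u$, we have $n_y\to e_d$ as $y\to0$. Write $\lambda_y(x)=n_y\cdot(x-y)$. Let $y,z\in\Gamma$ be close to $0$, and let $s=|y-z|$. On $B_s(y+4se_d)\cap H$, both $\lambda_y$ and $\lambda_z$ are at least $s$. So \eqref{eq2.3} gives $|\lambda_y-\lambda_z|\le Cs^{1+\gamma}$ there. Therefore
\begin{equation}\label{eq4.3}
|n_y-n_z|\le C|y-z|^\gamma,\qquad|n_y\cdot(z-y)|\le C|y-z|^{1+\gamma}.
\end{equation}
By Whitney's extension theorem, there is $F\in C^{1,\gamma}$ with $F(y)=0$ and $DF(y)=n_y$ for $y\in\Gamma$ near $0$. In particular, $D_dF>0$ near $0$.

Fix a small $s>0$. By \eqref{eq2.3} and Lemma \ref{lem basic} (ii), $u>0$ near $se_d$ and $u=0$ near $-se_d$. So every line in $H$ which is parallel and close to the $x_d$-axis meets $\Gamma$ at a point with $|x_d|<s$. It can do so only at its unique zero of $F$. Hence $\{u>0\}=\{F>0\}\cap H$ near $0$.

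Let $u(x)>0$, let $y\in\Gamma$ be closest to $x$, and let $\rho=|x-y|$. In $B_\rho(x)\cap H$ we have $\lambda_y\ge-C\rho^{1+\gamma}$. So $w=u-\frac12\lambda_y^2$ satisfies $|w|\le C\rho^{2+\gamma}$ and $a_{ij}D_{ij}w=(a(y)-a)n_y\cdot n_y$ there. By the Schauder estimate,
$$
\rho^{-\gamma}|D^2u(x)-n_y\otimes n_y|+[D^2u]_{\gamma;B_{\rho/2}(x)\cap H}\le C .
$$
Together with \eqref{eq4.3}, this shows that $D^2u$ is $C^\gamma$ in the closure of $\{u>0\}$.

Step 3: We prove (iii) by the hodograph transform of \cite{KN77}. The changes of variables in Section \ref{sec2} are now smooth, so in $\{u>0\}$ the function $u$ solves a linear equation with smooth coefficients. Put
$$
X=(x_1,\dots,x_{d-1},D_du),\qquad U(X)=x_dX_d-u(x).
$$
By Step 2, $x\mapsto X$ is a $C^{1,\gamma}$ diffeomorphism from the closure of $\{u>0\}$ to $\overline Q$ near $0$. We have $D_dU=x_d$, and $D_iU=-D_iu$ for $i<d$. Hence $U\in C^{2,\gamma}$, $U$ satisfies \eqref{eq3.1}, and $D^2U(0)=e_d\otimes e_d$. For $i,j<d$,
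$$
D_{dd}u=\frac1{D_{dd}U},\qquad D_{id}u=-\frac{D_{id}U}{D_{dd}U},\qquad D_{ij}u=-D_{ij}U+\frac{D_{id}U\,D_{jd}U}{D_{dd}U}.
$$
So $U$ solves a smooth fully nonlinear equation. The principal part of its linearization at $0$ is a nonzero multiple of $a_{ij}(0)D_{ij}$.

The difference quotients of $U$ in $X_2,\dots,X_{d-1}$ satisfy \eqref{eq3.1} and are bounded in $C^{1,\gamma}$. They solve linear equations whose coefficients and right-hand sides are bounded in $C^\gamma$. Multiplication by a radial cutoff function preserves \eqref{eq3.1}. Freezing the coefficients in a small ball and using Corollary \ref{cor schauder}, we see that the quotients are bounded in $C^{2,\gamma}$ in every smaller ball.

The differentiated equations have the same principal part. By induction, all derivatives of $U$ in $X_2,\dots,X_{d-1}$ belong to $C^{2,\gamma}$ in a fixed neighborhood of $0$. Since $\Gamma\cap\Pi$ is the graph $x_d=D_dU(0,x_2,\dots,x_{d-1},0)$, the proof is complete.
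\end{proof}

\section{Proof of Theorem \ref{thm sing}}\label{sec5}

We first show that, near singular points, $u$ is close to a polynomial at every small scale.

\begin{lemma}\label{lem poly}
Let $u$ be a solution in $B_1^+$, $\Sigma\ni y_k\to y_0\in B_1^+$, and $r_k\to0$. If $u_{y_k,r_k}$ converges to a global solution $U$ in $H^h$, then $U=p_A$ with $A\ge0$ and $a_{ij}(y_0)A_{ij}=1$. If $h<\infty$, then $hA_{11}=0$ and $A_{1j}=0$ for $j\ge2$.
\end{lemma}

\begin{proof}
Suppose that $U$ is not a polynomial. Corollary \ref{cor alt} gives a blow-up $\frac12(n^0\cdot x)_+^2$ of $U$, with $n^0_1=0$ if $h=0$. Take $a^0=a(y_0)$ and $\gamma$ small. Fix $s>0$ such that $U_s$ is within $\ep_*/2$ of this blow-up in $B_1$, and such that $s<h$ if $h>0$. For large $k$, Proposition \ref{prop eps} applies to $u_{y_k,sr_k}$. Then $y_k$ is regular, a contradiction. The last assertion is the boundary condition for $U$.
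\end{proof}

Let $u\in C^{1,1}$ be a solution in $B_1^+$. Put
$$
L=a_{ij}(0)D_{ij},\qquad\chi=\chi_{\{u=0\}},\qquad g=(a_{ij}(0)-a_{ij})D_{ij}u,
$$
so that $Lu=1-\chi+g$. As in \cite{DKZ16}, we regard $v=D_1u$ as a solution of a Dirichlet problem in divergence form. It vanishes on $\Pi$, and
\begin{equation}\label{eq5.1}
\int a(0)Dv\cdot D\varphi\,dx=\int(g-\chi)D_1\varphi\,dx
\end{equation}
for Lipschitz functions $\varphi$ which vanish on $\partial B_1^+$. We need the following inequality of Kato type.

\begin{lemma}\label{lem kato}
If $\phi\in C^2(H)$ is nonnegative and vanishes outside $B_1^+$, then
$$
\int v_\pm L\phi\,dx\ge-C(d,\delta)\,\|g\|_{L_\infty}\|\phi\|_{C^2}.
$$
\end{lemma}

\begin{proof}
Let $t>\|g\|_{L_\infty}$, and define $\Theta$ by $\Theta(0)=0$, $\Theta'(s)=\min\{s_+/t,1\}$. Take $\varphi=\Theta'(v)\phi$ in \eqref{eq5.1}. Since $\varphi=0$ on $\{u=0\}$, we have $\chi D_1\varphi=0$ a.e. Therefore
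\begin{align*}
-\int\Theta(v)L\phi\,dx&=\int\Theta'(v)\,a(0)Dv\cdot D\phi\,dx\\
&=\int g\,\Theta'(v)D_1\phi\,dx+\int\Theta''(v)\,\phi\,\big(gD_1v-a(0)Dv\cdot Dv\big)\,dx .
\end{align*}
The last bracket is at most $t^2/(4\delta)$, and $0\le\Theta''\le1/t$. So the right-hand side is at most $Ct\|\phi\|_{C^1}$. As $|\Theta(v)-v_+|\le t$, the inequality for $v_+$ follows. For $v_-$ we use $-v$ in place of $v$.
\end{proof}

The next proposition is the main step. It covers two cases.

In the \emph{boundary case}, $\cB=B_2^+$, and $\cP$ is the set of nonnegative symmetric matrices $A$ with $\tr A=1$ and $A_{1j}=0$ for $j\ge2$. We assume that $a^k_{ij}(0)D_{ij}=L_{b_k}$ has the form \eqref{eq3.3}, where $b_k\to b$ and $|b|<1$.

In the \emph{interior case}, $\cB=B_2$, $\cP$ is the set of all nonnegative symmetric matrices of trace one, and $a^k(0)=I$.

\begin{proposition}\label{prop main}
Let $u_k$ be solutions in $\cB$ with coefficients $a^k$, such that $D^2u_k$ are uniformly bounded and $[a^k]_\alpha\to0$. Let $\rho_k\in(0,1]$ and $\ep_k\to0$. Suppose that for each $r\in[\rho_k,1]$ there is $A^k(r)\in\cP$ with
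\begin{equation}\label{eq5.2}
\|(u_k)_r-p_{A^k(r)}\|_{C^1(\cB)}\le\ep_k .
\end{equation}
Then, with $\chi_k=\chi_{\{u_k=0\}}$,
$$
\int_{\rho_k<|x|<1}\chi_k|x|^{-d}\,dx\to0\qquad\text{and}\qquad A^k(\rho_k)-A^k(1)\to0 .
$$
\end{proposition}

\begin{proof}
We treat the boundary case first. All integrals in $x$ are over subsets of $H$. We let $\rho_k\le\rho\le r\le1$, and $o(1)$ denotes quantities which tend to zero as $k\to\infty$, uniformly in $\rho$ and $r$. Write $L=L_{b_k}$. Let $P^k,K^k$ be the kernels corresponding to $b_k$, and let $K$ correspond to $b$.

Fix a radial, radially nonincreasing $\zeta\in C_0^\infty(B_1)$ with $\zeta=1$ in $B_{1/2}$. Put $\zeta^r(x)=\zeta(x/r)$ and $\eta=\zeta^r-\zeta^\rho$. We have
\begin{equation}\label{eq5.3}
|g_k|\le o(1)|x|^\alpha,\qquad r^{-d}\int_{B_r^+}\chi_k\,dx=o(1).
\end{equation}
The second relation follows from \eqref{eq5.2}, since $\{p_A\le\ep_k\}\cap B_1$ has measure at most $C\sqrt{\ep_k}$ for $A\in\cP$.

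Step 1: We claim that
\begin{equation}\label{eq5.4}
A^k_{ij}(\rho)-A^k_{ij}(r)=\int_{\rho<|x|<r}\chi_kK^k_{ij}\,dx+o(1),\qquad i,j\ge2 .
\end{equation}
The functionals
$$
T(\phi)=\int K^k_{ij}\,\big(L(\zeta\phi)-\zeta L\phi\big)\,dx
$$
are bounded on $C^1(\cB)$, uniformly in $k$. For $A\in\cP$, the polynomial $p_A-x_1^2/2$ is $L$-harmonic and satisfies the boundary condition. As $D_1\zeta=0$ on $\Pi$, Lemma \ref{lem kernel} (i) gives $T(p_A-x_1^2/2)=-A_{ij}$.

Now let $\phi=u_k-x_1^2/2$, so that $L\phi=g_k-\chi_k$. By the same lemma, $\int K^k_{ij}L(\eta\phi)\,dx=0$. By scaling and \eqref{eq5.2}, this can be written as
$$
\int K^k_{ij}\,\eta\,(\chi_k-g_k)\,dx=T(\phi_r)-T(\phi_\rho)=A^k_{ij}(\rho)-A^k_{ij}(r)+o(1).
$$
Using \eqref{eq5.3}, we may drop $g_k$ and replace $\eta$ by the indicator function of the annulus. This proves \eqref{eq5.4}.

Step 2: Let $\Phi\in C^\infty(H\setminus\{0\})$ be homogeneous of degree $1-d$ and vanish on $\Pi\setminus\{0\}$. We claim that
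\begin{equation}\label{eq5.5}
\int_{\rho<|x|<r}\chi_kD_1\Phi\,dx\le C_\Phi\,|A^k_{11}(r)-A^k_{11}(\rho)|+o(1).
\end{equation}
Choose $N$ with $|\Phi|\le NP^k$ for all $k$, and let $v=D_1u_k$. Write $\eta$ as a sum of nonnegative functions $\zeta^s-\zeta^{s'}$, where $s=2^{-j}r>\rho$ and $s'=\max\{s/2,\rho\}$. For each term we apply Lemma \ref{lem kato} to $(u_k)_s$, with the test function $(NP^k\mp\Phi)(\zeta-\zeta^{s'/s})$. By \eqref{eq5.3}, the error is $o(1)s^\alpha$. Scaling back and summing, we get
$$
\int v_\pm L\big((NP^k\mp\Phi)\eta\big)\,dx\ge-o(1).
$$
Adding these two inequalities gives
\begin{equation}\label{eq5.6}
\int vL(\Phi\eta)\,dx\le N\int|v|L(P^k\eta)\,dx+o(1).
\end{equation}

Both $v$ and $\Phi\eta$ vanish on $\Pi$. So by \eqref{eq5.1}, the left-hand side of \eqref{eq5.6} equals $\int(\chi_k-g_k)D_1(\Phi\eta)\,dx$. By \eqref{eq5.3}, it differs from the left-hand side of \eqref{eq5.5} by $o(1)$. Since $LP^k=0$, the integral on the right of \eqref{eq5.6} equals
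$$
\int_{1/2<|x|<1}\big(|D_1(u_k)_r|-|D_1(u_k)_\rho|\big)L(P^k\zeta)\,dx .
$$
By \eqref{eq5.2}, the bracket is $(A^k_{11}(r)-A^k_{11}(\rho))x_1+o(1)$. This proves \eqref{eq5.5}.

Step 3: Let
$$
t_k(r)=\int_{r<|x|<1}\chi_k|x|^{-d}\,dx .
$$
A matrix in $\cP$ is determined by its entries with $i,j\ge2$. So by \eqref{eq5.4}, it suffices to prove that $t_k(\rho_k)\to0$. Suppose instead that $t_k(\rho_k)\ge m>0$ along a subsequence, and choose $s_k\in[\rho_k,1]$ with $t_k(s_k)=m$.

Let $S=\partial B_1\cap H$. Let $\mu^k$ be the image of the measure $\chi_k|x|^{-d}\,dx$ on $\{s_k<|x|<1\}$ under the map
$$
x\mapsto\big(t_k(|x|),\,x/|x|\big)\in[0,m]\times S .
$$
Since $t_k$ is continuous and monotone, the first marginal of $\mu^k$ is the Lebesgue measure. Along a subsequence, $A^k(1)$ converges, and $\mu^k$ converges weakly to a measure $\mu_t(d\omega)\,dt$, where the $\mu_t$ are probability measures on $S$.

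By \eqref{eq5.4}, there is a Lipschitz map $A:[0,m]\to\cP$ such that $A^k(r)-A(t_k(r))\to0$ uniformly for $r\in[s_k,1]$, and
\begin{equation}\label{eq5.7}
A_{ij}(t)=A_{ij}(0)+\int_0^t\!\int_SK_{ij}\,d\mu_s\,ds,\qquad i,j\ge2 .
\end{equation}
From \eqref{eq5.5} we obtain, for every $\Phi$ as in Step 2 and all $t<t'$,
\begin{equation}\label{eq5.8}
\int_t^{t'}\!\int_SD_1\Phi\,d\mu_s\,ds\le C_\Phi\,|A_{11}(t')-A_{11}(t)| .
\end{equation}
If $u_k(r\omega)=0$ with $\omega\in S$, then $A^k(r)\omega\cdot\omega\le2\ep_k$ by \eqref{eq5.2}. Hence $\int A(t)\omega\cdot\omega\,d\mu^k\to0$. It follows that $\mu_t$ is concentrated on $\ker A(t)$ for a.e.\ $t$.

Step 4: Fix $t\in(0,m)$ such that $\mu_t$ is concentrated on $V=\ker A(t)$, and such that $t$ is a Lebesgue point of $s\mapsto\int\varphi\,d\mu_s$ for every $\varphi\in C(S)$. Almost every $t$ has these properties, because $C(S)$ is separable. By \eqref{eq5.7}, $A$ is differentiable at $t$. For $\xi\in V$, the nonnegative function $A(s)\xi\cdot\xi$ vanishes at $s=t$. Therefore
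\begin{equation}\label{eq5.9}
\dot A(t)\xi\cdot\xi=0\quad\text{for all }\xi\in V .
\end{equation}

\emph{Case 1: $A_{11}(t)>0$.} Then $V\subset\Pi$. By \eqref{eq5.7} and \eqref{eq5.9}, $\int\tr_VK\,d\mu_t=0$. This contradicts Lemma \ref{lem kernel} (ii).

\emph{Case 2: $A_{11}(t)=0$.} Then $V=\bR e_1\oplus V'$, where $V'$ is a proper subspace of $\Pi$, because $\tr A(t)=1$. By \eqref{eq5.7} and \eqref{eq5.9}, $\int\tr_{V'}K\,d\mu_t=0$ and $\dot A_{11}(t)=0$. Take $\Phi$ from Lemma \ref{lem kernel} (iii). Dividing \eqref{eq5.8} by $t'-t$ and letting $t'\downarrow t$, we get $\int D_1\Phi\,d\mu_t\le0$. Thus
$$
\int(\tr_{V'}K+D_1\Phi)\,d\mu_t\le0,
$$
while the integrand is positive on $V\cap S$. This contradiction finishes the boundary case.

In the interior case we take $K^k=K=D^2G_d$ and $S=\partial B_1$. The formula in Lemma \ref{lem kernel} (i) is replaced by $\int K\Delta\phi\,dx=-D^2\phi(0)$, valid for compactly supported $\phi\in C^{1,1}$ which are harmonic near $0$. Then Steps 1 and 3 give \eqref{eq5.7} for all $i,j$, and Step 2 is not needed. From \eqref{eq5.9} we get $\int\tr_VK\,d\mu_t=0$, which contradicts \eqref{eq3.2}.
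\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sing}]
We saw in Section \ref{sec4} that the regular points form an open subset of $\Gamma$, so $\Sigma$ is closed. We assume that $u$ is a solution in $B_1^+$. Away from $\partial\Omega$ the proof is the same, and only the interior case occurs.

Step 1: Let $\Sigma\ni y_k\to y_0\in B_1^+$ and $0<s_k\le r_k\to0$. Suppose that $u_{y_k,r_k}\to p_A$ and $u_{y_k,s_k}\to p_{\tilde A}$ in the sense of Lemma \ref{lem poly}. We claim that $A=\tilde A$.

Put $d_k=(y_k)_1$. If $s_k<d_k<r_k$, we compare both scales with the scale $d_k$. Passing to a subsequence, we may therefore assume that either $d_k\le s_k$ for all $k$, or $r_k\le d_k$ for all $k$.

In the first case, let $z_k=(0,y_k')$, and choose convergent block diagonal matrices $M_k$ such that the substitution $x\mapsto M_kx$ brings $a_{ij}(z_k)D_{ij}$ to the form \eqref{eq3.3}. In the second case, let $z_k=y_k$ and $M_k=a(z_k)^{1/2}$. In both cases $M=\lim M_k$ is invertible. For a fixed small $\kappa>0$, the functions
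$$
u_k(x)=u_{z_k,\kappa r_k}(M_kx)
$$
are solutions in $\cB$, in the boundary and the interior case respectively. Their second derivatives are uniformly bounded, and $[a^k]_\alpha\to0$.

Let $\rho_k=s_k/r_k$, and take any $\tau_k\in[\rho_k,1]$. By Lemma \ref{lem poly}, every subsequence of $(u_k)_{\tau_k}$ has a further subsequence which converges in $C^1(\cB)$ to some $p_B$ with $B\in\cP$. In the first case we use here that the polynomial given by the lemma is invariant under translation by $he_1$, so that moving the center from $y_k$ to $z_k$ does not change the limit. It follows that \eqref{eq5.2} holds with some $\ep_k\to0$. Moreover, $A^k(1)\to M^TAM$ and $A^k(\rho_k)\to M^T\tilde AM$. Proposition \ref{prop main} proves the claim.

Step 2: Taking $y_k=y$, we see that the blow-up at each $y\in\Sigma$ is a unique polynomial $p_{A(y)}$. The algebraic properties of $A(y)$ are given by Lemma \ref{lem poly}. For the same choice of $y_k$, the first conclusion of Proposition \ref{prop main} is the Cauchy criterion for the integral in (iii).

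Suppose that \eqref{eq2.4} is not uniform on some compact subset of $\Sigma$. Then there are $y_k\to y_0$ and $r_k\to0$ such that $u_{y_k,r_k}$ stays at a positive distance from $p_{A(y_k)}$ in $B_1^{d_k/r_k}$. Choose $s_k\le r_k$ so that $u_{y_k,s_k}$ is within $1/k$ of $p_{A(y_k)}$ in $B_1^{d_k/s_k}$. After passing to a subsequence, this contradicts Step 1.

Step 3: Let $y,z$ lie in a compact subset of $\Sigma$, and let $s=|y-z|$. By Step 2, the polynomials $p_{A(y)}(x-y)$ and $p_{A(z)}(x-z)$ differ by $o(s^2)$ on $B_s(y)\cap H$, uniformly as $s\to0$. Hence their derivatives of order $j\le2$ differ by $o(s^{2-j})$ at $y$. In particular, $A$ is continuous, which completes the proof of (i).

By Whitney's extension theorem, near a given $y\in\Sigma$ there is $F\in C^2$ with $DF=0$ and $D^2F=A$ on $\Sigma$. Let $\pi_y$ be the orthogonal projection onto the range of $A(y)$. By the implicit function theorem, $\{\pi_yDF=0\}$ is a $C^1$ manifold near $y$, with tangent space $\ker A(y)$ at $y$. It contains $\Sigma$ near $y$, and (ii) follows.
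\end{proof}

\end{document}
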